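\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,cite,indentfirst}
\usepackage[a4paper,margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Xa}{\mathcal{X}_a}
\newcommand{\DD}{\tilde D^{1,2}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Optimal Decay Rates and Asymptotic Profile of Strong Solutions to the 2D Density-Dependent Magnetohydrodynamic Equations with Vacuum}
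\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonhomogeneous incompressible magnetohydrodynamic (MHD) equations on $\R^2$ with finite mass and large data. L\"u, Xu and Zhong constructed global strong solutions for data carrying a spatial weight of order $a>1$, and proved $\|\na u\|_{L^2}=O(t^{-1/2})$. We determine the optimal decay rate of every quantity in their decay theorem, logarithms included, for all $a>0$ and for rough densities. The rate of the velocity changes at $a=4$ and at $a=8$. For $a\ge8$ we prove $\|\na u\|_{L^2}=O(t^{-7/2})$, compute the asymptotic profile, and show that in the class of L\"u, Xu and Zhong this rate is exact for an open dense set of initial magnetic fields.
\end{abstract}

Math Subject Classification: 35Q35; 35B40; 76W05.

\section{Introduction}

An incompressible conducting fluid of variable density in the plane obeys
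\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na p=\mu\Delta u+H\cdot\na H-\frac12\na|H|^2,\\
H_t-\nu\Delta H+u\cdot\na H-H\cdot\na u=0,\\
\div u=\div H=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the pressure $p$ and the magnetic field $H$. The viscosity $\mu$ and the resistivity $\nu$ are positive constants. We prescribe
\begin{equation}\label{ini}
(\rho,\rho u,H)(x,0)=(\rho_0,\rho_0u_0,H_0)(x),\qquad x\in\R^2,
\end{equation}
and assume that the total mass is finite, so that the far field is vacuum.

We first recall some results for $H=0$, when \eqref{mhd} is the density-dependent Navier--Stokes system. Weak solutions with vacuum are treated by Lions \cite{L}. L\"u--Shi--Zhong \cite{LSZ} obtained large strong solutions on $\R^2$. Merely bounded densities were handled by Danchin--Mucha \cite{DM} on bounded domains and the torus, and by Prange--Tan \cite{PT} and Hao--Shao--Wei--Zhang \cite{HSWZ} on $\R^2$. Exponential decay on $\R^2$ was proved by \v Skondri\'c--Violini \cite{SV} for density patches and by Fan--L\"u--Wang \cite{FLW} for densities with a finite second moment.

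For the MHD system with constant density we refer to \cite{ST} for well-posedness and to \cite{SSS} for decay. With vacuum, Huang--Wang \cite{HW} constructed large strong solutions on bounded planar domains. The Cauchy problem was solved by L\"u--Xu--Zhong \cite{LXZ}. Put $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$ and suppose that, for some $a>1$ and $q>2$,
\begin{equation}\label{lxz}
\begin{cases}
0\le\rho_0\not\equiv0,\quad \rho_0\bar x^a\in L^1\cap H^1\cap W^{1,q},\\
\sqrt{\rho_0}u_0,\ \na u_0,\ \bar x^{a/2}H_0,\ \na H_0\in L^2,\quad \div u_0=\div H_0=0.
\end{cases}
\end{equation}
They proved that there is a unique global strong solution and that, for $t\ge1$,
\begin{equation}\label{old}
\|\na u\|_{L^2}+\|\na H\|_{L^2}\le Ct^{-1/2},\qquad
\|\na^2u\|_{L^2}+\|\na p\|_{L^2}+\||H||\na H|\|_{L^2}\le Ct^{-1}.
\end{equation}
The closest later work is that of X.~Wang \cite{W}, where a nearly constant density-dependent viscosity is allowed. For $\rho_0\in H^1\cap W^{1,q}$ with finite second moment, zero total momentum and $H_0\in L^1\cap H^1$, it gives time-independent bounds for the density and, for every $\eta\in(0,1)$,
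\begin{equation}\label{wang}
\|\sqrt\rho u\|_{L^2}+\|H\|_{L^2}\le Ct^{-\eta/2},\qquad \|\na u\|_{H^1}+\|\na H\|_{H^1}\le Ct^{-(1+\eta)/2}.
\end{equation}
The endpoint $\eta=1$ and the question of optimality are left open there. Our purpose is to find the optimal rates for \eqref{mhd}.

We use the following notation. Unmarked integrals are over $\R^2$, $B_R=\{|x|<R\}$, and
\[
\|\cdot\|_r=\|\cdot\|_{L^r(\R^2)},\quad \DD=\{f\in H^1_{\rm loc}:\na f\in L^2\},\quad \jx=(1+|x|^2)^{1/2},\quad \dot f=f_t+u\cdot\na f.
\]
We write $\na^\perp=(-\p_2,\p_1)$ and $(\na u)_{ij}=\p_ju^i$. For a matrix $Q$, $Q^\circ$ is its trace-free part and $|Q|$ its Hilbert--Schmidt norm. The heat kernel is $G(x,t)=(4\pi t)^{-1}e^{-|x|^2/4t}$. With $\mathbb P$ the Leray projector, set
\[
\cR T=\na(-\Delta)^{-1}\mathbb P\div T,\qquad \cR_0T=\Delta^{-1}\div\div T .
\]
These are the velocity gradient and the pressure of the steady Stokes flow driven by the stress $T$. Both operators are bounded on $L^r$ for $1<r<\infty$. Statements at a fixed time are meant for almost every $t$, and suprema and limits in $t$ are essential ones.

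\begin{definition}\label{def}
A distributional solution of \eqref{mhd}--\eqref{ini} is called a global strong solution if $0\le\rho\in L^\infty(0,\infty;L^1\cap L^\infty)$, $u\in L^\infty(0,R;H^1(B_R))$ for all $R$, $\dot u\in L^2_{\rm loc}(\R^2\times(0,\infty))$, and
\begin{align*}
\cE\triangleq{}&\sup_{t>0}\Big(\|(\sqrt\rho u,H)\|_2^2+(1+t)\|(\na u,\na H)\|_2^2+t(1+t)\|(\sqrt\rho\dot u,\na^2u,\na p)\|_2^2\Big)\\
&+\int_0^\infty\Big(\|\na u\|_2^2+(1+t)\|(\sqrt\rho\dot u,\na^2u,\Delta H)\|_2^2+t(1+t)\|\na\dot u\|_2^2\Big)dt<\infty .
\end{align*}
\end{definition}

On the fluid we assume
\begin{equation}\label{data}
0\le\rho_0\in L^1\cap L^\infty,\quad M\triangleq\int\rho_0dx>0,\quad u_0\in\DD,\quad\sqrt{\rho_0}u_0\in L^2,\quad\div u_0=0,
\end{equation}
and that, for some constant $C_0$,
\begin{equation}\label{P}
\inf_{c\in\R}\int\rho_0|f-c|^2dx\le C_0\|\na f\|_2^2\qquad\text{for all }f\in\DD.
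\end{equation}
By Lemma \ref{l:poin}, \eqref{P} holds whenever $\int\rho_0\log(e+|x|)dx<\infty$. In particular it follows from \eqref{lxz}. Put $\bar u=M^{-1}\int\rho_0u_0dx$. The initial magnetic field is taken in the Banach space
\[
\Xa=\{H_0\in H^1:\ \div H_0=0,\ \bar x^{a/2}H_0\in L^2\}.
\]
Let $\omega(t)=(e+t)^{a/4}\log^a(e+t)$, so that $\bar x^{a/2}=\omega(|x|^2)$, and define
\[
h(t)=\begin{cases}\omega(t)^{-1},&0<a<4,\\(1+t)^{-1},&a\ge4,\end{cases}\qquad
k(t)=\begin{cases}\omega(t)^{-1},&0<a<8,\\(1+t)^{-2},&a\ge8.\end{cases}
\]

Our first result gives the upper bounds.

\begin{theorem}\label{t1}
Let $a>0$ and $H_0\in\Xa$, and assume \eqref{data}--\eqref{P}. Then \eqref{mhd}--\eqref{ini} has a global strong solution, equal to that of \cite{LXZ} when \eqref{lxz} holds, such that for $t\ge1$
\begin{equation}\label{new}
\begin{cases}
\|H\|_2+t^{1/2}\|\na H\|_2+t\|\na^2H\|_2\le Ch(t),\\
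\|\na p\|_2+\||H||\na H|\|_2\le Ct^{-1}h(t)^2,\\
\|\sqrt\rho(u-\bar u)\|_2+\|\na u\|_2+t^{1/2}\|\na^2u\|_2\le Ct^{-1/2}h(t)k(t),\\
\|\mu\na u-\cR(H\otimes H)\|_2\le Ct^{-1}h(t)k(t),
\end{cases}
\end{equation}
and $\int_0^\infty\|\na u\|_\infty dt\le C$. Here $C$ depends only on $\mu,\nu,a,\rho_0,u_0$ and an upper bound for $\|H_0\|_{\Xa}$.

If $a\ge1$, there is a measure-preserving bi-Lipschitz map $X_\infty$ of $\R^2$ such that $\rho(\cdot+\bar ut,t)\to\rho_0\circ X_\infty^{-1}$ in $L^r$ for $1\le r<\infty$. Under \eqref{lxz}, $\bar x^a\rho(\cdot+\bar ut,t)$ is bounded in $L^1\cap H^1\cap W^{1,q}$ uniformly in $t\ge0$.
\end{theorem}

For example, for $t\ge2$,
\[
\|\na u\|_2+t^{1/2}\|\na^2u\|_2\le C\begin{cases}
t^{-(1+a)/2}(\log t)^{-2a},&0<a<4,\\
t^{-(6+a)/4}(\log t)^{-a},&4\le a<8,\\
t^{-7/2},&a\ge8.\end{cases}
\]
In the last regime the leading term can be computed.

\begin{theorem}\label{t2}
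In Theorem \ref{t1} let $a\ge8$. Then $H=\na^\perp\psi$ with $\jx^2\psi(t)\in L^1$, the number $m=\int\psi\,dx$ is independent of $t$, and the limit
\begin{equation}\label{K}
K=\lim_{t\to\infty}\frac12\iint\big((x-x')\otimes(x-x')\big)^\circ\,\psi(x,t)\psi(x',t)\,dxdx'
\end{equation}
exists. With $G_*=G(x-\bar ut,\nu t)$ we have, as $t\to\infty$,
\[
\|H-m\na^\perp G_*\|_2=O(t^{-3/2}),\qquad
\Big\|\na u-\frac{\cR(G_*^2K)}{8\mu\nu^2t^2}\Big\|_2=o(t^{-7/2}).
\]
In particular $\displaystyle\lim_{t\to\infty}\mu(\nu t)^{7/2}\|\na u\|_2=\frac{|K|}{256\,\pi^{3/2}}$.
\end{theorem}

To express optimality, let $\mathcal D(t)$ be the smallest of the six ratios
\[
\frac{\|H\|_2}{h},\quad\frac{t^{1/2}\|\na H\|_2}{h},\quad\frac{t\|\na p\|_2}{h^2},\quad\frac{t\||H||\na H|\|_2}{h^2},\quad\frac{t^{1/2}\|\na u\|_2}{hk},\quad\frac{t\|\na^2u\|_2}{hk},
\]
computed for the solution of Theorem \ref{t1}.

\begin{theorem}\label{t3}
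Fix any $(\rho_0,u_0)$ satisfying \eqref{data}--\eqref{P}.

{\rm(i)} Let $0<a<8$, and let $\ve(t)>0$ tend to zero as $t\to\infty$. Then $\limsup_{t\to\infty}\mathcal D(t)/\ve(t)=\infty$ for a dense set of $H_0\in\Xa$.

{\rm(ii)} Let $a\ge8$. If $m\ne0$ and $K\ne0$, then $\liminf_{t\to\infty}\mathcal D(t)>0$. The set of such $H_0\in\Xa$ is nonempty. If $\rho_0$ satisfies \eqref{lxz}, this set is open and dense in $\Xa$.
\end{theorem}

\begin{remark}
Under the hypotheses \eqref{lxz} alone, every rate in \eqref{old} is improved by a power of $t$, and none of the five new rates can be improved further. In \cite[Remark 1.1]{LXZ} it is inferred from \eqref{old} that the magnetic field does not affect the large time behavior of the velocity. The optimal rates show that it does: $\na u$ decays exponentially when $H_0=0$ and $\rho_0$ has a second moment \cite{FLW}, but only like $t^{-7/2}$ for generic localized $H_0$.
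\end{remark}

\begin{remark}\label{r:L1}
If $H_0$ is only a divergence-free field in $L^1\cap H^1$, then \eqref{new} holds with $h=k=(1+t)^{-1/2}$; see Section \ref{s4}. For constant viscosity this gives the endpoint $\eta=1$ in \eqref{wang}, and moreover $\|\na u\|_2\le Ct^{-3/2}$ and $\|\na^2u\|_2\le Ct^{-2}$. We do not consider variable viscosity.
\end{remark}

\begin{remark}
Density patches are allowed in Theorem \ref{t1}. Uniqueness outside the class \eqref{lxz} is neither claimed nor used, and our results hold for any choice of solutions satisfying the bound of Lemma \ref{l:ex}. We do not claim that the rate for $\|\sqrt\rho(u-\bar u)\|_2$ is optimal.
\end{remark}

Let us describe the proof. The potential $\psi$ solves a drift-diffusion equation with divergence-free drift, so Nash's argument \cite{N} gives the decay of $H$. The cancellation $\int\rho\dot u\,dx=0$ has a damping effect, as in \cite{FLW} (see also \cite{SV}). As in \cite{W}, the velocity splits into an inertial part and a Stokes flow driven by $H\otimes H$. Lemma \ref{l:vel} shows that the inertial part is of lower order. It rests on the energy identity for $\dot u$ from \cite{Hoff,LSZ,HSWZ}, and it allows $H\otimes H$ to be replaced by any stress that exerts the same force up to a gradient.

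This freedom matters when $a\ge4$. Then the leading term of $\psi$ is a radial Gaussian, whose Lorentz force is a gradient, like the convection term of the Oseen vortex \cite{GW}. The next term is an infinitesimal translation of the Gaussian, and its first-order effect is again a gradient. A moment expansion in the style of \cite{DZ} therefore gains up to a full power of $t$, and the first surviving term is governed by $K$. Optimality follows from a lacunary superposition when $a<8$, and from a stability estimate that is uniform in time when $a\ge8$.

Section \ref{s2} contains existence results and auxiliary lemmas, and Section \ref{s3} the decay estimates. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s4}, and Theorem \ref{t3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

The first lemma is contained in Theorem 1.1 and Lemmas 3.1--3.3 of \cite{LXZ}, together with the energy and Stokes estimates in the proof of Lemma 3.2 there. The normalization $M=1$ of \cite{LXZ} is removed by scaling.

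\begin{lemma}\label{l:lxz}
Under \eqref{lxz}, the solution of \cite{LXZ} satisfies Definition \ref{def}, and $\cE$ and $\|\rho\|_{L^1\cap L^\infty}$ are bounded in terms of $\mu$, $\nu$, $M$, $\|\rho_0\|_\infty$, $\|\sqrt{\rho_0}u_0\|_2$, $\|\na u_0\|_2$ and $\|H_0\|_{H^1}$. If $\int_{B_{R_0}}\rho_0dx\ge M/2$, then $\int_{B_{R_1}}\rho\,dx\ge M/4$ for $t\le t_1$, where $R_1$ depends only on these quantities, $R_0$ and $t_1$.
\end{lemma}

\begin{lemma}\label{l:ex}
If \eqref{data} holds and $H_0\in H^1$ is divergence free, there is a global strong solution with $\cE$ bounded in terms of the same quantities.
\end{lemma}

\pf By truncation and mollification, choose uniformly bounded $0\le\rho_0^n\in C_c^\infty$ of mass $M$ with $\rho_0^n\to\rho_0$ in $L^1$ and $\int\rho^n_0|u_0|^2\to\int\rho_0|u_0|^2$. Choose divergence-free $H_0^n\in C_c^\infty$ tending to $H_0$ in $H^1$, and apply Lemma \ref{l:lxz} to $(\rho_0^n,u_0,H_0^n)$. The lower bound on the local mass and Poincar\'e's inequality bound $u^n$ in $L^\infty(0,R;H^1(B_R))$ and $\sqrt t\dot u^n$ in $L^2(0,R;H^1(B_R))$. Hence $\sqrt tu^n_t$ and $H^n_t$ are bounded in $L^2(B_R\times(0,R))$. Along a subsequence, $(u^n,H^n)$ converges strongly in this space for every $R$, and $\rho^n$ converges weakly-$*$. We can therefore pass to the limit in \eqref{mhd}--\eqref{ini}.

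Since $u\in H^1_{\rm loc}(\R^2\times(0,\infty))$, the mass equation gives $(\rho u)_t+\div(\rho u\otimes u)=\rho\dot u$. Thus $\rho^n\dot u^n\to\rho\dot u$ in distributions. The bounds pass to the limit by lower semicontinuity; for $\sqrt\rho\dot u$ use $|\int\rho^n\dot u^n\cdot\phi|\le\|\sqrt{\rho^n}\dot u^n\|_2\|\sqrt{\rho^n}\phi\|_2$, and likewise for $\sqrt\rho u$. \fin

We shall use freely the Gagliardo--Nirenberg and Morrey inequalities
\[
\|f\|_4^2\le C\|f\|_2\|\na f\|_2,\quad\|f\|_\infty^2\le C\|f\|_2\|\na^2f\|_2,\quad|f(x)-f(x')|\le C|x-x'|^{1/2}\|\na f\|_4 .
\]
We also need a consequence of \cite[Theorem B.1]{L} and Poincar\'e's inequality (compare \cite[Lemmas 2.3 and 2.4]{LXZ}). If $0\le\rho\in L^\infty$, $\int_{B_R}\rho\,dx\ge M/2$, $2\le r<\infty$ and $\eta r>2$, then
\begin{equation}\label{wt}
\|\jx^{-\eta}f\|_r\le C(\eta,r,R,M,\|\rho\|_\infty)\big(\|\sqrt\rho f\|_2+\|\na f\|_2\big),\qquad f\in\DD.
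\end{equation}

\begin{lemma}\label{l:poin}
If $0\le\rho_0\in L^\infty$ and $\int\rho_0\log(e+|x|)dx<\infty$, then \eqref{P} holds.
\end{lemma}

\pf Let $g=e^\Delta f$. Then $\|f-g\|_2\le C\|\na f\|_2$, and the Cauchy--Schwarz inequality in Fourier variables gives
\[
|g(x)-g(0)|^2\le C\|\na f\|_2^2\int\min\{1,|x|^2|\xi|^2\}\frac{e^{-2|\xi|^2}}{|\xi|^2}d\xi\le C\log(e+|x|)\|\na f\|_2^2 .
\]
Take $c=g(0)$. \fin

\begin{lemma}\label{l:pot}
Each $H_0\in\Xa$ has a unique potential $\psi_0$ with $H_0=\na^\perp\psi_0$ and $\|\jx^{-1}\bar x^{a/2}\psi_0\|_2\le C\|H_0\|_{\Xa}$. For $\tau\ge1/4$ one can write $\psi_0=f_\tau+g_\tau$ with
\begin{equation}\label{split}
\frac{\|f_\tau\|_1}{\tau h(\tau)}+\frac{\|\jx^2f_\tau\|_1}{\tau^2k(\tau)}+\omega(\tau)\|\na g_\tau\|_2\le C\|H_0\|_{\Xa}.
\end{equation}
The space $\na^\perp C_c^\infty$ is dense in $\Xa$. If $a\ge8$, then $\|\jx^2\psi_0\|_1\le C\|H_0\|_{\Xa}$.
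\end{lemma}

\pf Take any potential $\psi_0$ and let $c_j$ be its mean on $A_j$, where $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$. Poincar\'e's inequality gives
\[
|c_{j+1}-c_j|\le C\|H_0\|_{L^2(A_j\cup A_{j+1})},\qquad2^{-j}\|\psi_0\|_{L^2(A_j)}\le C|c_j|+C\|H_0\|_{L^2(A_j)} .
\]
Since $\omega(4^j)\le C2^{-al/2}\omega(4^{j+l})$ for $l\ge0$, the sequence $c_j$ converges, and we normalize its limit to be $0$. Young's inequality then bounds $(\omega(4^j)c_j)_j$ in $\ell^2$, which proves the first assertion.

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $f_\tau=\chi(x/\sqrt\tau)\psi_0$. Then $|\na g_\tau|\le C(|H_0|+\jx^{-1}|\psi_0|)\mathbf 1_{|x|^2\ge\tau}$, and
\[
\|\jx^nf_\tau\|_1^2\le C\|H_0\|_{\Xa}^2\int_0^{4\tau}(1+s)^{n+1}\omega(s)^{-2}ds,\qquad n=0,2.
\]
The integral is $O(\tau^{n+2}\omega(\tau)^{-2})$ if $a<2n+4$, and is bounded if $a\ge2n+4$. This gives \eqref{split} and the last assertion. Finally $\na^\perp f_\tau\to H_0$ in $\Xa$ as $\tau\to\infty$, and mollification gives density. \fin

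The last lemma contains the cancellations. For Schwartz functions $f,g$ put
\[
\cL(f,g)=\tfrac12\cR(\na^\perp f\otimes\na^\perp g+\na^\perp g\otimes\na^\perp f),\qquad
\cP(f)=\cR_0(\na^\perp f\otimes\na^\perp f)-\tfrac12|\na f|^2 .
\]

\begin{lemma}\label{l:G}
Let $s,t>0$, $G=G(\cdot,t)$ and $\Phi=\p_1\p_2G(\cdot,s)$.

{\rm(a)} $\cL(G,G)=\cL(G,\p_iG)=0$. If $m\in\R$, $d\in\R^2$, $Q$ is symmetric and $K=(mQ-d\otimes d)^\circ$, then
\[
m\cL(G,Q:\na^2G)+\cL(d\cdot\na G,d\cdot\na G)=\frac{\cR(G^2K)}{8t^2},\qquad
\Big\|\frac{\cR(G^2K)}{8t^2}\Big\|_2=\frac{|K|\,t^{-7/2}}{256\,\pi^{3/2}} .
\]

{\rm(b)} None of $\cL(\Phi,\Phi)$, $\cL(G,\Phi)$, $\cP(G)$, $\cP(\Phi)$ vanishes identically.
\end{lemma}

\pf Write $\equiv$ for equality modulo gradients. Since $\div(\na^\perp f\otimes\na^\perp f)=\frac12\na|\na f|^2-\Delta f\na f$, the field $\cL(f,g)$ is the velocity gradient of the Stokes flow with force $-\frac12(\Delta f\na g+\Delta g\na f)$. It vanishes exactly when this force is a gradient, which is the case for radial $f,g$. Hence $\cL(G,G)=\cL(G,\Delta G)=0$. Differentiating the first identity gives $\cL(G,\p_iG)=0$ and $\cL(G,\p_i\p_jG)=-\cL(\p_iG,\p_jG)$.

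The sum in (a) therefore equals $-\sum K_{ij}\cL(\p_iG,\p_jG)$. We have
\[
\Delta\p_iG=q_1\p_iG,\quad\Delta\Phi=q_2\Phi,\qquad q_1=\frac{|x|^2}{4t^2}-\frac2t,\quad q_2=\frac{|x|^2}{4s^2}-\frac3s .
\]
Using $\na G^2=-xG^2/t$, we find that the corresponding force is
\[
\frac{q_1}2\na(K\na G\cdot\na G)\equiv-\frac{(Kx\cdot x)G^2x}{16t^4}=\frac{Kx\cdot x}{16t^3}\na G^2\equiv-\frac{G^2Kx}{8t^3}=\frac{\div(G^2K)}{8t^2}.
\]
The mean of $|\xi^\perp\cdot K\xi|^2$ over the unit circle is $|K|^2/4$, and $\|G^2\|_2=(\pi t)^{-3/2}/16$. Plancherel's theorem completes (a).

For (b), note that $\Delta\Phi\na\Phi\equiv-\frac12\Phi^2\na q_2$ and $\Delta G\na\Phi+\Delta\Phi\na G\equiv(q_2-q_1)\Phi\na G$. Both fields have the form $g(x)x$ with $g$ not radial, so neither is a gradient. Finally, $-\Delta\cP(f)=\div(\Delta f\na f)$ equals $(\Delta f)^2$ at a critical point of $f$. This is positive at $x=0$ for $f=G$, and at $x_1=x_2=\sqrt{2s}$ for $f=\Phi$. \fin

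\section{A Priori Estimates}\label{s3}

Replace $(\rho,u,p,H)$ by $(\nu\rho/\mu,\,u/\nu,\,p/(\mu\nu),\,H/\sqrt{\mu\nu})(x,t/\nu)$ and apply a Galilean transformation. We may thus assume from now on that
\[
\mu=\nu=1,\qquad\bar u=0 .
\]
Let the data be as in Theorem \ref{t1}. We take the solution of Lemma \ref{l:lxz} if \eqref{lxz} holds, and that of Lemma \ref{l:ex} otherwise. Constants have the dependence stated in Theorem \ref{t1}. Put
\[
A(t)=\|\sqrt\rho\dot u\|_2,\qquad\ell(t)=\|\na u\|_\infty,\qquad\lambda(t)=\|\na u\|_4\le Ct^{-3/4}.
\]
We call a matrix field $T$ \emph{admissible} if $\cR T=\cR(H\otimes H)$. Fields at time $t$ will be measured by
\[
[f]_t=\|f\|_2+t\|\na^2f\|_2+t\|\dot f\|_2 .
\]
By interpolation,
\begin{equation}\label{alg}
t^{1/4}\|f\|_4+t^{1/2}\|f\|_\infty+t^{1/2}\|\na f\|_2+t^{3/4}\|\na f\|_4\le C[f]_t,\qquad[fg]_t\le Ct^{-1/2}[f]_t[g]_t .
\end{equation}

\subsection{Lower Order Decay Estimates}\label{s31}

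We begin with an MHD version of the Lipschitz estimate of \cite{HSWZ}.

\begin{lemma}\label{l:lip}
For every admissible $T\in H^2$,
\begin{equation}\label{lip}
\ell\le C\big(t^{-1/2}\|\na u\|_2+A+t^{1/2}\|\na\dot u\|_2+t^{1/4}\|\na T\|_4\big).
\end{equation}
Moreover $\int_0^t\ell\,ds\le C\log^{1/2}(e+t)$.
\end{lemma}

\pf As $-\Delta u=\mathbb P(\div T-\rho\dot u)$, we have $\na u=e^{t\Delta}\na u+\mathcal O_t*(\div T-\rho\dot u)$, where $\mathcal O_t$ is the kernel of $\int_0^t\na e^{s\Delta}\mathbb P\,ds$. The kernel of $\na e^{s\Delta}\mathbb P$ is bounded by $C(|x|+\sqrt s)^{-3}$ \cite[Chapter 11]{LR}. Hence
\[
|\mathcal O_t(x)|\le\frac{C}{|x|}\sum_{j\ge0}4^{-j}\mathbf 1_{|x|<2^j\sqrt t},\qquad\|\mathcal O_t\|_{4/3}\le Ct^{1/4}.
\]
Let $B$ be the ball of center $x$ and radius $R$, and $c$ the mean of $\dot u$ on $B$. Since $\rho$ is bounded, $\int_B\rho(x')|x-x'|^{-1}dx'\le C\|\rho\|_{L^1(B)}^{1/2}$. By the H\"older and Poincar\'e inequalities,
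\[
\int_B\frac{\rho|\dot u|}{|x-x'|}dx'\le CR^{1/2}\|\dot u-c\|_{L^4(B)}+C\|\sqrt\rho\,c\|_{L^2(B)}\le CA+CR\|\na\dot u\|_2 .
\]
Summing over $R=2^j\sqrt t$ proves \eqref{lip}.

For $T=H\otimes H$ we have $t^{1/4}\|\na T\|_4\le Ct^{1/4}\|H\|_2^{1/2}\|\na H\|_2^{1/2}\|\Delta H\|_2\le C\|\Delta H\|_2$. The bound on $\cE$ thus gives $\int_0^1\ell\,dt+\int_0^\infty t\ell^2dt\le C$, and we conclude by Cauchy--Schwarz. \fin

Consequently $u$ has a measure-preserving flow $X(\cdot,t)$, and $\rho=\rho_0\circ X^{-1}$. The Lipschitz constants of $X$ and $X^{-1}$ are at most $\exp\int_0^t\ell\,ds$. Applying \eqref{P} to $f\circ X$ gives
\begin{equation}\label{Pt}
\inf_c\int\rho|f-c|^2dx\le\Pi(t)\|\na f\|_2^2,\qquad\Pi(t)\triangleq C_0\exp\Big(2\int_0^t\ell\,ds\Big)\le C(1+t)^{1/2}.
\end{equation}

\begin{lemma}\label{l:mom}
We have $\int\rho u\,dx=\int\rho\dot u\,dx=0$, and hence
\begin{equation}\label{damp}
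\|\sqrt\rho u\|_2^2\le\Pi\|\na u\|_2^2,\qquad A^2\le\Pi\|\na\dot u\|_2^2 .
\end{equation}
There is a matrix field $E$ with $\int\rho\dot u\cdot\phi\,dx=-\int E:\na\phi\,dx$ for all $\phi\in\DD$ and
\begin{equation}\label{E}
\|E\|_2\le\Pi^{1/2}A,\qquad\|\na E\|_2\le CA .
\end{equation}
After a function of time is added to $p$,
\begin{equation}\label{rep}
\na u=\cR(H\otimes H-E),\qquad p=\cR_0(H\otimes H-E)-\tfrac12|H|^2 .
\end{equation}
\end{lemma}

\pf As in \cite{FLW}, test the momentum equation with $\phi_R=\na^\perp(\chi(x/R)x_i)$, $i=1,2$. These fields are uniformly bounded and constant on $B_R$, with $\|\na\phi_R\|_2\le C$ and $\|\na\phi_R\|_\infty\le C/R$. So the terms containing $\na u$, $H\otimes H\in L^2$ and $\rho u\otimes u\in L^1$ vanish as $R\to\infty$. The conservative and nonconservative forms of the equation give the two identities.

Now \eqref{Pt} yields \eqref{damp} and $|\int\rho\dot u\cdot\phi\,dx|\le\Pi^{1/2}A\|\na\phi\|_2$. The Riesz representation theorem provides a gradient field $E$ with $\div E=\rho\dot u$, so that $\|\na E\|_2=\|\rho\dot u\|_2$. Solving the Stokes system with $\na u\in L^2$ gives \eqref{rep}. \fin

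We turn to the magnetic field, which we follow in the frame of one particle. Let
\[
z(t)=X(0,t),\qquad y=x-z(t),\qquad v=u-u(z(t),t),
\]
and regard all fields as functions of $(y,t)$. Then $\dot f=f_t+v\cdot\na f$, $\na v=\na u$, and
\begin{equation}\label{v}
|v|\le\ell(t)|y|,\qquad|v|\le C\lambda(t)|y|^{1/2}.
\end{equation}
Let $S(t,s)$ be the solution operator of $\dot\theta=\Delta\theta$, and $S(t)=S(t,0)$. The drift is divergence free and its Lipschitz constant is locally integrable in time. So $S$ is well defined on polynomially weighted $L^r$ spaces, preserves positivity and constants, and is a contraction on each $L^r$. The linear estimates below may be proved for smooth drifts and data, and then extended by approximation. By uniqueness for the linear equation \eqref{mhd}$_3$,
\[
H=\na^\perp\psi,\qquad\psi(t)=S(t)\psi_0 .
\]
Define $\cN_\tau(f)=\inf\{\tau^{-1}\|f_1\|_1+\|\na f_2\|_2:\ f=f_1+f_2\}$.

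\begin{lemma}\label{l:lin}
For all $t\ge0$, $\|\na S(t)f\|_2\le C\|\na f\|_2$. If $\dot\theta-\Delta\theta=F$ on $[\tau,4\tau]$, then for $t\in[2\tau,4\tau]$
\begin{equation}\label{smooth}
[\na\theta]_t\le C\cN_\tau(\theta(\tau))+C\tau^{1/2}\sup_{[\tau,4\tau]}\big(\|F\|_2+\tau\|\na^2F\|_2\big).
\end{equation}
\end{lemma}

\pf For $\theta=S(t)f$,
\[
\frac{d}{dt}\|\na\theta\|_2^2+2\|\na^2\theta\|_2^2\le C\|\na u\|_2\|\na\theta\|_4^2\le\|\na^2\theta\|_2^2+C\|\na u\|_2^2\|\na\theta\|_2^2 .
\]
Gronwall's inequality gives the first claim.

For the second, rescale $(y,t)$ by $(\sqrt\tau,\tau)$. We may then assume $\tau=1$ and, by the bound on $\cE$, $\|\na v\|_{H^1}\le C$ on $[1,4]$. For $n=0,1,2$ we have
\begin{equation}\label{Hn}
\frac d{dt}\|\na\theta\|_{H^n}^2+\|\na^2\theta\|_{H^n}^2\le C\|\na\theta\|_{H^n}^2+C\|F\|_{H^n}^2 .
\end{equation}
Indeed, after one integration by parts in the term containing $\na^3v$, the commutators are bounded by the integrals of
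\[
|\na v||\na^{j+1}\theta|^2\ \ (0\le j\le n),\quad|\na^2v||\na^j\theta||\na^{j+1}\theta|\ \ (1\le j\le n),\quad|\na^2v||\na\theta||\na^4\theta|\ \ (n=2).
\]
Each integral is at most $C\|\na\theta\|_{H^n}\|\na\theta\|_{H^{n+1}}$.

Write $\theta(1)=f_1+f_2$. Nash's inequality and the $L^1$ contraction give $\|S(\frac54,1)f_1\|_2\le C\|f_1\|_1$. The energy identity then gives $\|\na S(s,1)f_1\|_2\le C\|f_1\|_1$ for some $s\in(\frac54,\frac32)$. By linearity and \eqref{Hn} with $n=0$, $\|\na\theta(\frac32)\|_2$ is bounded by the right side of \eqref{smooth}. Using \eqref{Hn} successively with the weights $(t-\frac32)^n$, we get the same bound for $\|\na\theta\|_{H^2}$ on $[2,4]$. The material derivative of $\na\theta$ is $\na\Delta\theta+\na F-(\na v)^\top\na\theta$, so it is bounded in $L^2$ as well. \fin

The next lemma transfers the decay of any admissible stress to the velocity without loss.

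\begin{lemma}\label{l:vel}
Let $\tau\ge1/4$ and $\sigma\ge\tau^{-4}$. Suppose that $T$ is admissible and $[T]_t\le\sigma$ on $[2\tau,4\tau]$. Then
\begin{equation}\label{vel}
\sup_{[3\tau,4\tau]}\Big(\|\na u\|_2^2+\tau\|\na^2u\|_2^2+\tau A^2\Big)+\int_{3\tau}^{4\tau}\big(\tau\|\na\dot u\|_2^2+\ell^2\big)dt\le C\sigma^2 .
\end{equation}
\end{lemma}

\pf For bounded $\tau$ this follows from the bound on $\cE$ and \eqref{lip}, so let $\tau$ be large. Put $L=\na u=\cR(T-E)$ and $P=\cR_0(T-E)$. Then
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi\,dx=-\int(L+T-PI):\na\phi\,dx,\qquad\phi\in\DD,
\end{equation}
and by \eqref{alg}, \eqref{Pt} and \eqref{E},
\begin{equation}\label{Z}
Z^2\triangleq\|L\|_4^2+\|P\|_4^2+\|T\|_4^2\le C\big(\sigma^2\tau^{-1/2}+\tau^{1/4}A^2\big).
\end{equation}

\emph{Step 1.} We claim that $\Psi=\frac12A^2-\int P\tr(L^2)dx$ satisfies
\begin{equation}\label{id}
\Psi'+\|\na\dot u\|_2^2=\int\big(L^2+(L+T)L^\top-\dot T\big):\na\dot u\,dx-3\int P\tr(L\na\dot u)\,dx .
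\end{equation}
To justify this at our level of regularity, let $\hat f=f\circ X$ and $J=(\na X)^{-1}$, so that $J_t=-J\hat L$. On $[2\tau,4\tau]$ the matrices $J^{\pm1}$ are bounded. The fields $\hat L,\hat T,\hat P,\na\hat u,J_t$ lie in $L^\infty_t(L^2\cap L^4)$, and $\hat L_t,\hat T_t,\na\hat u_t,J_{tt}$ lie in $L^2_tL^2$. Equation \eqref{weak} becomes
\[
\int\rho_0\hat u_t\cdot\phi=-\int(\hat L+\hat T-\hat PI)J^\top:\na\phi .
\]
Let $f^+=f(t+\epsilon)$ and $Df=(f^+-f)/\epsilon$. Apply $D$ and take $\phi=D\hat u$ to obtain
\[
\frac12\frac d{dt}\int\rho_0|D\hat u|^2=-\int D\big((\hat L+\hat T)J^\top\big):\na D\hat u+\int\hat P^+\tr(\na D\hat u\,DJ)+\int g_\epsilon D\hat P,
\]
where $g_\epsilon=\tr(\na D\hat u\,J)$. Since $\tr(\na\hat u\,J)=0$, we have $g_\epsilon=-\tr(\na\hat u^+DJ)$, which tends to $\tr(\hat L^2)$ in $W^{1,1}_tL^{4/3}$, locally in time. After multiplying by a test function of $t$ and moving $D$ off $\hat P$, we can let $\epsilon\to0$ in the last term. The other two terms on the right converge directly. Thus, in distributions,
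\begin{align*}
\frac12\frac{d}{dt}A^2={}&-\int\big(\dot L+\dot T-(L+T)L^\top\big):\na\dot u-\int P\tr(L\na\dot u)\\
&+\frac d{dt}\int P\tr(L^2)-2\int P\tr(L\dot L).
\end{align*}
Now $\dot L=\na\dot u-L^2$, and $\tr(L^3)=0$ for a trace-free $2\times2$ matrix. This proves \eqref{id}.

\emph{Step 2.} From \eqref{id}, \eqref{Z} and $\lambda^2\le C\tau^{-3/2}$,
\[
\Psi'+\tfrac12\|\na\dot u\|_2^2\le C\|\dot T\|_2^2+C\lambda^2Z^2\le C\sigma^2\tau^{-2}+C\tau^{-5/4}A^2 .
\]
Also $|\int P\tr(L^2)|\le C\|L\|_2Z^2\le C\sigma^2\tau^{-1}+C\tau^{-1/4}A^2$, and $A^2\le C\tau^{1/2}\|\na\dot u\|_2^2$ by \eqref{damp}. For large $\tau$ it follows that
\begin{equation}\label{Psi}
\Psi'+\tfrac14\|\na\dot u\|_2^2\le C\sigma^2\tau^{-2},\qquad\tfrac14A^2-C\sigma^2\tau^{-1}\le\Psi\le A^2+C\sigma^2\tau^{-1}.
\end{equation}
Hence $\Psi'+c\tau^{-1/2}\Psi\le C\sigma^2\tau^{-3/2}$. Since $A\le C$ and $\sigma\ge\tau^{-4}$, integration from $2\tau$ gives
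\[
\Psi\le Ce^{-c\sqrt\tau}+C\sigma^2\tau^{-1}\le C\sigma^2\tau^{-1}\qquad\text{on }[3\tau,4\tau].
\]
With \eqref{Psi} this bounds $A$ and $\na\dot u$ as claimed. The remaining bounds follow from $L=\cR(T-E)$, \eqref{E} and \eqref{lip}. \fin

\begin{lemma}\label{l:first}
We have $[H]_t\le Ch(t)$ for $t\ge1/2$. For $t\ge1$,
\begin{equation}\label{first}
t^{1/2}\|\na u\|_2+t\|\na^2u\|_2+tA+t\Big(\int_t^\infty\|\na\dot u\|_2^2ds\Big)^{1/2}+\int_t^\infty\ell\,ds\le Ch(t)^2 .
\end{equation}
In particular $\int_0^\infty\ell\,dt\le C$, $\Pi\le C$, and $\lambda(t)\le Ct^{-3/4}h(t)^2$ for all $t>0$.
\end{lemma}

\pf By Lemma \ref{l:lin} and \eqref{split}, for $\tau\ge1/4$ and $t\in[2\tau,4\tau]$,
\begin{equation}\label{N0}
[H]_t\le C\cN_\tau(\psi(\tau))\le C\cN_\tau(\psi_0)\le Ch(\tau).
\end{equation}
Apply Lemma \ref{l:vel} with $T=H\otimes H$ and $\sigma=C\tau^{-1/2}h(\tau)^2$, and sum over the intervals $[(4/3)^jt,(4/3)^{j+1}t]$, $j\ge0$. \fin

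\subsection{Higher Order Decay Estimates}

We now compare $\psi$ with derivatives of the heat kernel. Given $\tau$, consider finite sums
\begin{equation}\label{Gam}
\Gamma=\sum_jc_j\,\p^{\alpha_j}G(y,t+\vartheta_j\tau),\qquad|\Gamma|_\tau\triangleq\sum_j|c_j|\tau^{-1-|\alpha_j|/2},
\end{equation}
where $|\alpha_j|\le2$ and $\vartheta_j\in\{0,1\}$.

\begin{lemma}\label{l:cmp}
For $\tau\ge1/4$ and $t\in[2\tau,4\tau]$,
\[
[\na\Gamma]_t\le C|\Gamma|_\tau,\qquad[H-\na^\perp\Gamma]_t\le C\cN_\tau\big(\psi(\tau)-\Gamma(\tau)\big)+Ch(\tau)^2|\Gamma|_\tau .
\]
\end{lemma}

\pf The first bound follows from \eqref{v} and scaling. The function $\theta=\psi-\Gamma$ solves $\dot\theta-\Delta\theta=-v\cdot\na\Gamma$. In the rescaled variables of Lemma \ref{l:lin} we have $\|\na v\|_{H^1}\le Ch(\tau)^2$ by Lemma \ref{l:first}. Hence \eqref{v} gives $\|v\cdot\na\Gamma\|_{H^2}\le Ch(\tau)^2|\Gamma|_\tau$ in those variables, and \eqref{smooth} applies. \fin

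\begin{lemma}\label{l:exp}
For $n\ge0$ and $1\le r<\infty$,
\begin{equation}\label{Sw}
\|\jy^nS(t,s)f\|_r\le C(n,r)(1+t-s)^{n/2}\|\jy^nf\|_r .
\end{equation}
Let $a\ge4$ and $\jy^2f\in L^1$. Put $b(t)=v\,S(t)f$ and
\[
m=\int f,\qquad d=\int yf+\int_0^\infty\!\!\!\int b,\qquad Q=\int y\otimes y\,f+\int_0^\infty\!\!\!\int(y\otimes b+b\otimes y).
\]
Then
\begin{gather}
\Big|d-\int yf\Big|\le C\|\jy^{1/2}f\|_1,\qquad\Big|Q-\int y\otimes y\,f\Big|\le C\|\jy^{3/2}f\|_1,\label{dQ}\\
\|S(t)f-mG+d\cdot\na G\|_1\le Ct^{-1}\|\jy^2f\|_1\qquad(t\ge1/4),\label{e1}\\
\|S(t)f-mG+d\cdot\na G-\tfrac12Q:\na^2G\|_1=o(t^{-1})\qquad(t\to\infty).\label{e2}
\end{gather}
\end{lemma}

\pf Since $|Sf|^r\le S|f|^r$, it suffices to prove \eqref{Sw} for $r=1$ and $f\ge0$. For $t'\in[s,t]$, the weight $\Theta=(\jy^2+(2n+4)(t-t'))^{n/2}$ satisfies $\p_{t'}\Theta+\Delta\Theta\le0$ and $|v\cdot\na\Theta|\le n\ell\Theta$. Apply Gronwall's inequality to $\int\Theta\,S(t',s)f\,dy$ and use $\int_0^\infty\ell\le C$.

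For $a\ge4$, \eqref{v}, \eqref{Sw} and Lemma \ref{l:first} give
\begin{equation}\label{b}
\|\jy^jb(s)\|_1\le Cs^{-3/4}(1+s)^{-7/4+j/2}\|\jy^{j+1/2}f\|_1,\qquad j=0,1.
\end{equation}
This proves \eqref{dQ}. Next,
\[
S(t)f=G(t)*f-\int_0^t\p_iG(t-s)*b_i(s)\,ds .
\]
By Taylor's formula in $L^1$, the term $G(t)*f$ satisfies \eqref{e1} and \eqref{e2} with $\int yf$ and $\int y\otimes y\,f$ in place of $d$ and $Q$. By \eqref{b}, the times $s>t/2$ contribute at most $Ct^{-2}\|\jy^{1/2}f\|_1$ in $L^1$, both to the Duhamel integral and to $d\cdot\na G$. They contribute $o(t^{-1})$ to $Q:\na^2G$. For $s<t/2$, Taylor's formula gives
\[
t\,\Big\|\p_iG(t-s)*b_i(s)-\p_iG(t)\int b_i(s)\Big\|_1\le C\||y|b(s)\|_1+Cst^{-1/2}\|b(s)\|_1 .
\]
By \eqref{b}, the right side has a majorant that is independent of $t\ge1/4$ and has integral at most $C\|\jy^2f\|_1$. This proves \eqref{e1}. If $\p_i\p_jG(t)\int y_jb_i(s)$ is added inside the norm, the same bound holds and the left side tends to zero for each fixed $s$. Dominated convergence gives \eqref{e2}. \fin

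\begin{lemma}\label{l:fin}
For all $a>0$ and $t\ge1$,
\begin{equation}\label{final}
t^{1/2}\|\na u\|_2+t\|\na^2u\|_2+tA+t\|E\|_2\le Ch(t)k(t).
\end{equation}
\end{lemma}

\pf Since $\Pi\le C$, we have $\|E\|_2\le CA$. For $a<4$ we have $k=h$, and \eqref{first} suffices. Let $a\ge4$ and $\tau\ge1/4$, and evaluate $h,k$ at $\tau$. Let $m,d$ be given by Lemma \ref{l:exp} for the function $f_\tau$ in \eqref{split}. Then
\[
|m|\le C\tau h,\qquad|d|\le C\|\jy f_\tau\|_1\le C\|f_\tau\|_1^{1/2}\|\jy^2f_\tau\|_1^{1/2}\le C\tau^{3/2}(hk)^{1/2}.
\]
For $\Gamma=mG-d\cdot\na G$, \eqref{e1} and Lemma \ref{l:lin} give
\[
\cN_\tau(\psi(\tau)-\Gamma(\tau))\le C\tau^{-2}\|\jy^2f_\tau\|_1+C\|\na g_\tau\|_2\le Ck .
\]
Write $H=V_0+V_1+W$ with $V_0=m\na^\perp G$ and $V_1=-\na^\perp(d\cdot\na G)$. As $h^2\le Ck$ and $k\le Ch$, Lemma \ref{l:cmp} yields
\[
[V_0]_t\le Ch,\qquad[V_1]_t\le C(hk)^{1/2},\qquad[W]_t\le Ck\qquad\text{on }[2\tau,4\tau].
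\]
By Lemma \ref{l:G}(a), the stress
\[
T=H\otimes H-V_0\otimes V_0-V_0\otimes V_1-V_1\otimes V_0=V_1\otimes V_1+W\otimes H+(V_0+V_1)\otimes W
\]
is admissible. By \eqref{alg}, $[T]_t\le C\tau^{-1/2}hk$. Lemma \ref{l:vel} finishes the proof. \fin

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s4}

{\it Proof of Theorem \ref{t1}.} Existence is given by Lemmas \ref{l:lxz} and \ref{l:ex}. Lemma \ref{l:first} and \eqref{alg} bound $H$, $|H||\na H|$ and $\int_0^\infty\ell\,dt$. The last two lines of \eqref{new} follow from \eqref{final}, \eqref{damp} and \eqref{rep}. The momentum equation then bounds $\na p$.

The maps $X(\cdot,t)$ are uniformly bi-Lipschitz. Hence half of the mass stays in a ball $\{|x-z(t)|\le C\}$. Average the inequality $|z'|\le|u|+|v|$ over this ball against $\rho$. By \eqref{v} and \eqref{damp},
\[
|z'(t)|\le C\lambda_*(t),\qquad\lambda_*\triangleq\|\na u\|_2+\|\na u\|_4 .
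\]
For $a\ge1$, $\lambda_*$ is integrable on $(0,\infty)$ by Lemma \ref{l:first}. Therefore
\begin{equation}\label{z}
|z(t)|\le C,\qquad C^{-1}\jx\le\langle X(x,t)\rangle\le C\jx,\qquad|u(x,t)|\le C\lambda_*(t)\jx^{1/2}.
\end{equation}
It follows that $X(\cdot,t)$ converges locally uniformly to a bi-Lipschitz map $X_\infty$. The inverses converge as well, and $X_\infty$ preserves measure. Approximating $\rho_0$ in $L^r$ by continuous compactly supported functions gives $\rho(t)\to\rho_0\circ X_\infty^{-1}$. The weighted bound follows from $\rho=\rho_0\circ X^{-1}$, \eqref{z} and the chain rule. \fin

{\it Proof of Remark \ref{r:L1}.} Subsection \ref{s31} uses the weight on $H_0$ only through the last inequality in \eqref{N0}. If $H_0=\na^\perp\psi_0\in L^1$, then
\[
\cN_\tau(\psi_0)\le\tau^{-1}\|\psi_0-e^{\tau\Delta}\psi_0\|_1+\|e^{\tau\Delta}H_0\|_2\le C\tau^{-1/2}\|H_0\|_1 .
\]
So Lemma \ref{l:first} holds with $h=(1+t)^{-1/2}$, and \eqref{new} with $k=h$ follows as above. \fin

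{\it Proof of Theorem \ref{t2}.} By Lemma \ref{l:pot}, we may apply Lemma \ref{l:exp} to $f=\psi_0$. For a harmonic polynomial $\zeta$ of degree at most two, $\frac d{dt}\int\zeta\psi\,dy=\int b\cdot\na\zeta\,dy$. Hence $\int\psi\,dy=m$, $\int y\psi\,dy\to d$ and $\int(y\otimes y)^\circ\psi\,dy\to Q^\circ$. The double integral in \eqref{K} is translation invariant, so the limit exists and
\begin{equation}\label{K2}
K=(mQ-d\otimes d)^\circ .
\end{equation}

Let $\Gamma=mG-d\cdot\na G+\frac12Q:\na^2G$. By \eqref{e2} and Lemma \ref{l:cmp}, $[H-\na^\perp\Gamma]_t=o(t^{-2})$. By \eqref{final}, $\|E\|_2=O(t^{-4})$. Thus \eqref{rep}, \eqref{alg} and Lemma \ref{l:G}(a) give, in $L^2$,
\begin{equation}\label{prof}
\begin{gathered}
H=m\na^\perp G+O(t^{-3/2}),\qquad p=m^2\cP(G)+O(t^{-2}),\\
\na u=\cL(\Gamma,\Gamma)+o(t^{-7/2})=\frac{\cR(G^2K)}{8t^2}+o(t^{-7/2}).
\end{gathered}
\end{equation}
Here $G=G(x-z(t),t)$. Since $z$ is bounded, replacing $z(t)$ by $0$ causes a relative error $O(t^{-1/2})$. The value of the limit is given by Lemma \ref{l:G}(a). It remains to undo the normalization $\mu=\nu=1$, $\bar u=0$. \fin

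\section{Proof of Theorem \ref{t3}}\label{s5}

Lower bounds will come from the following observation. Suppose that $f_n\in H^1$, $\tau_n,\kappa_n>0$, and that $\kappa_n^{-1}\sqrt{\tau_n}f_n(\sqrt{\tau_n}\,\cdot)$ converges in $L^2$ to a nonzero limit. This limit is not constant, so lower semicontinuity gives
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\kappa_n^{-1}\min\big\{\|f_n\|_2,\ \sqrt{\tau_n}\|\na f_n\|_2\big\}>0 .
\end{equation}
We apply this to $H$, $H\otimes H$, $p$ and $\na u$, noting that $|\na(H\otimes H)|\le2|H||\na H|$.

Our building block is the solution $\Phi_\tau(y,t)=\tau^2\p_1\p_2G(y,t+\tau)$ of the heat equation, with $\tau\ge1$. Its initial value $\phi_\tau=\phi_1(\cdot/\sqrt\tau)$ has vanishing moments of orders $0$ and $1$, and
\begin{equation}\label{phi}
\|\na^\perp\phi_\tau\|_{\Xa}\le C\omega(\tau),\qquad\|\phi_\tau\|_{H^1}+\|\jx^{3/2}\phi_\tau\|_1\le C\tau^{7/4},\qquad\int x_1x_2\phi_\tau dx=\tau^2 .
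\end{equation}

\subsection{The Case $0<a<8$}

Take $f_1\in C_c^\infty$ with $m=\int f_1\ne0$, and $\delta\in(0,1)$. For a sequence $\tau_n\ge64^n$ to be chosen, let
\[
c_n=\frac{\delta2^{-n}}{\omega(\tau_n)},\qquad f_n=f_1+\sum_{j<n}c_j\phi_{\tau_j},\qquad\psi_0=f_1+\sum_{j\ge1}c_j\phi_{\tau_j},\qquad H_0=\na^\perp\psi_0 .
\]
By \eqref{phi}, $\|H_0-\na^\perp f_1\|_{\Xa}\le C\delta$ for every choice of $(\tau_n)$. By Lemma \ref{l:pot}, the data so obtained form a dense set as $f_1$ and $\delta$ vary.

Put $\Lambda_n=1+\|\jx^2f_n\|_1$, which depends only on $\tau_1,\dots,\tau_{n-1}$. Let $\gamma=1$ if $a<4$ and $\gamma=2$ if $4\le a<8$, so that $\omega(\tau)=o(\tau^\gamma)$. We can therefore choose $\tau_n$ inductively so large that
\begin{equation}\label{choice}
\sup_{t\ge\tau_n}\ve(t)\le8^{-n},\qquad n\Lambda_n^2\tau_n^{-\gamma}\le c_n,\qquad c_n\le c_{n-1}/n\quad(n\ge2).
\end{equation}

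Write $\tau=\tau_n$. For $a\ge4$ let $d_n$ be the vector given by Lemma \ref{l:exp} for $f_n$, so that $|d_n|\le C\Lambda_n$. Set
\[
\Gamma_n=\begin{cases}c_n\Phi_\tau,&a<4,\\ mG-d_n\cdot\na G+c_n\Phi_\tau,&4\le a<8.\end{cases}
\]
We estimate $\cN_\tau(\psi(\tau)-\Gamma_n(\tau))$ by splitting $\psi_0$ into three parts. The part $f_n$ contributes at most $C\Lambda_n\tau^{-\gamma}=o(c_n)$, by the $L^1$ contraction if $a<4$ and by \eqref{e1} otherwise. The terms with $j>n$ contribute at most $C\sum_{j>n}c_j=o(c_n)$, by Lemma \ref{l:lin}. For the term $j=n$, Duhamel's formula, \eqref{v} and Lemma \ref{l:first} give
\[
\frac1\tau\|S(\tau)\phi_\tau-\Phi_\tau(\tau)\|_1\le\frac1\tau\int_0^\tau\|v\cdot\na\Phi_\tau\|_1ds\le C\tau^{-1/4}\int_0^\tau s^{-3/4}h(s)^2ds=o(1).
\]
Also $h(\tau)^2|\Gamma_n|_\tau=o(c_n)$ by \eqref{choice}. Lemma \ref{l:cmp} now shows that
\begin{equation}\label{Hn2}
[H-\na^\perp\Gamma_n]_t=o(c_n)\qquad\text{uniformly for }t\in[2\tau_n,4\tau_n].
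\end{equation}
The expansions below hold in $L^2$ on these intervals.

If $a<4$, then \eqref{final} gives $\|E\|_2\le C\delta^{-2}4^n\tau^{-1}c_n^2=o(\tau^{-1/2}c_n^2)$. By \eqref{rep} and \eqref{Hn2},
\[
\na u=c_n^2\cL(\Phi_\tau,\Phi_\tau)+o(\tau^{-1/2}c_n^2),\qquad p=c_n^2\cP(\Phi_\tau)+o(\tau^{-1/2}c_n^2).
\]

If $4\le a<8$, then $\tau c_n\to0$ and $\|E\|_2\le C\delta^{-1}2^n\tau^{-2}c_n=o(\tau^{-3/2}c_n)$. The function $\Gamma_n'=\Gamma_n-mG$ satisfies
\[
|\Gamma'_n|_\tau^2\le C(\Lambda_n^2\tau^{-3}+c_n^2)=o(\tau^{-1}c_n).
\]
Hence $[H-m\na^\perp G]_t=o(\tau^{-1})$. By Lemma \ref{l:G}(a), $\cL(\Gamma_n,\Gamma_n)=2mc_n\cL(G,\Phi_\tau)+\cL(\Gamma_n',\Gamma_n')$. Therefore
\[
\na u=2mc_n\cL(G,\Phi_\tau)+o(\tau^{-3/2}c_n),\qquad p=m^2\cP(G)+o(\tau^{-3/2}).
\]

In both cases take $t=s\tau_n$ with $s\in[2,4]$ fixed. The leading terms of $H$, $H\otimes H$, $p$ and $\na u$ are then rescalings of fixed profiles, which are nonzero by Lemma \ref{l:G}(b). By \eqref{lsc}, $\liminf_n4^n\mathcal D(s\tau_n)>0$ for almost every such $s$. Since $\ve(s\tau_n)\le8^{-n}$, this proves Theorem \ref{t3}(i). \fin

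\subsection{The Case $a\ge8$}

If $m\ne0$ and $K\ne0$, then \eqref{lsc}, Lemma \ref{l:G} and the expansions in the proof of Theorem \ref{t2} give $\liminf\mathcal D>0$.

To find such data, take $\psi_0=c(\tau G(\cdot,\tau)+\phi_\tau)$ with $c=1/\omega(\tau)$. These fields $H_0$ are bounded in $\Xa$ for $\tau\ge1$, so the constants in \eqref{dQ} do not depend on $\tau$. Hence
\[
m=c\tau,\qquad d=O(c\tau^{5/4}),\qquad Q_{12}=c\tau^2+O(c\tau^{7/4}).
\]
By \eqref{K2}, $K_{12}=c^2\tau^3(1+O(\tau^{-1/4}))\ne0$ for large $\tau$.

For the last assertion we return to the variable $x$. For a harmonic polynomial $\zeta$ of degree at most two, let
\[
\mathcal M_\zeta\triangleq\lim_{t\to\infty}\int\zeta\psi\,dx=\int\zeta\psi_0dx+\mathcal I_\zeta,\qquad\mathcal I_\zeta=\int_0^\infty\!\!\!\int\psi\,u\cdot\na\zeta\,dxdt .
\]
The integral converges by \eqref{z} and \eqref{Sw}. The entries of $K$ are quadratic polynomials in these numbers; in particular
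\begin{equation}\label{K12}
K_{12}=m\mathcal M_{x_1x_2}-\mathcal M_{x_1}\mathcal M_{x_2}.
\end{equation}

\begin{lemma}\label{l:stab}
Let $a\ge8$. Consider two solutions whose data satisfy \eqref{lxz}, with the same $(\rho_0,u_0)$ and with initial magnetic fields in a fixed bounded subset of $\Xa$. Let $\varphi=\psi_1-\psi_2$ be the difference of their potentials. Then
\[
|\mathcal I_\zeta^{(1)}-\mathcal I^{(2)}_\zeta|\le C\kappa,\qquad\kappa\triangleq\|\varphi(0)\|_{H^1}+\|\jx^{3/2}\varphi(0)\|_1 .
\]
\end{lemma}

\pf Put $w=u_1-u_2$, $\varrho=\rho_1-\rho_2$, and
\[
e(t)=\|\sqrt{\rho_1}w\|_2^2,\qquad N(t)^2=e(t)+\|\na w\|_2^2,\qquad Y(t)^2=\int_0^t(1+s)^{5/2}N^2ds .
\]
By \eqref{z}, inequality \eqref{wt} holds for $\rho_1(t)$ and $\rho_2(t)$ uniformly in time, and \eqref{Sw} also holds in the variable $x$.

By Kato's inequality, $(\p_t+u_2\cdot\na-\Delta)|H_2|\le\ell_2|H_2|$. Thus $|\psi_2|+|H_2|\le CS_2(t)f$, where $f=|\psi_2(0)|+|H_2(0)|$. We have $\|\jx^3f\|_2+\|f\|_8\le C$, so H\"older's inequality and \eqref{Sw} give
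\begin{equation}\label{wH}
\|\jx^n(|\psi_2|+|H_2|)\|_r\le C(1+t)^{n/2}\qquad\text{for }(n,r)=(1,4),\ (\tfrac54,\tfrac{10}9),\ (\tfrac74,\tfrac{10}9).
\end{equation}

\emph{Step 1: density and potential.} We have $\varrho_t+u_1\cdot\na\varrho=-w\cdot\na\rho_2$, and $\|\jx^4\na\rho_2\|_q\le C$ by Theorem \ref{t1}. By \eqref{z} and \eqref{wt},
\begin{equation}\label{dr}
\|\jx^2\varrho\|_2\le C\int_0^t\|\jx^{-2}w\|_{2q/(q-2)}ds\le C\int_0^tN\,ds\le C\min\{t,1\}^{1/2}Y(t).
\end{equation}
Next,
\begin{equation}\label{dphi}
\varphi_t+u_1\cdot\na\varphi-\Delta\varphi=-w\cdot\na\psi_2=-\div(\psi_2w).
\end{equation}
By \eqref{wt} and \eqref{wH}, $\||w|(|\psi_2|+|H_2|)\|_2\le C(1+t)^{1/2}N$. Testing \eqref{dphi} with $\varphi$ and $-\Delta\varphi$, and using $\int_0^\infty\ell_1\le C$, we obtain
\begin{equation}\label{dH}
\|\na\varphi(t)\|_2^2+\int_0^t\|\na\varphi\|_2^2ds\le C\big(\kappa^2+Y(t)^2\big).
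\end{equation}

\emph{Step 2: velocity.} We have
\[
\rho_1\dot u_1-\rho_2\dot u_2=\rho_1(w_t+u_1\cdot\na w+w\cdot\na u_2)+\varrho\dot u_2 .
\]
Let $\beta=\|H_1\|_\infty+\|H_2\|_\infty$. Take $\phi=w$ in \eqref{weak}, with $T=H_i\otimes H_i$, and subtract. Using \eqref{wt} with $(\eta,r)=(1,4)$ and \eqref{damp}, we get
\[
\tfrac12e'+\|\na w\|_2^2\le\ell_2e+C\|\jx^2\varrho\|_2\|\na\dot u_2\|_2N+C\beta\|\na\varphi\|_2N .
\]
Both momenta vanish, so $\int\rho_1w\,dx=-\int\varrho u_2dx$. By \eqref{Pt}, \eqref{wt} and \eqref{damp},
\[
N^2\le C\|\na w\|_2^2+C\|\jx^2\varrho\|_2^2\|\na u_2\|_2^2 .
\]
Combining these with \eqref{dr} gives, for some $c>0$,
\[
e'+cN^2\le2\ell_2e+C\beta^2\|\na\varphi\|_2^2+C\min\{t,1\}\big(\|\na\dot u_2\|_2^2+\|\na u_2\|_2^2\big)Y^2 .
\]

Here $e(0+)=0$. Indeed, $\sqrt{\rho_i}\dot u_i\in L^2_tL^2$ implies $\sqrt{\rho_i}u_i\to\sqrt{\rho_0}u_0$ in $L^2$ as $t\to0$, and $\int|\varrho||u_2|^2dx\to0$ by \eqref{dr}. Multiply the last inequality by $(t_0+t)^{5/2}\exp(-2\int_0^t\ell_2)$, where $t_0=5/c$, and integrate:
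\[
Y(t)^2\le C\int_0^t(1+s)^{5/2}\beta^2\|\na\varphi\|_2^2ds+\int_0^tg(s)Y(s)^2ds .
\]
Here $g\ge0$, and $\int_0^\infty g\le C$ by the bound on $\cE$ and \eqref{first}.

We have $\int_0^1\beta^2\le C$, and $\beta^2\le Cs^{-3}$ for $s\ge1$. For any $t_1\ge1$, \eqref{dH} therefore bounds the first term on the right by
\[
Ct_1^{-1/2}\big(\kappa^2+Y(t)^2\big)+Ct_1^{5/2}\int_0^t\beta^2(\kappa^2+Y^2)\,ds .
\]
Fix $t_1$ so large that the term $Y(t)^2$ is absorbed. Gronwall's inequality then gives $Y(\infty)\le C\kappa$.

\emph{Step 3: moments.} By \eqref{wt}, $\|\jx^{-1/4}w\|_{10}\le CN$. Duhamel's formula for \eqref{dphi}, with \eqref{Sw} and \eqref{wH}, yields
\[
\|\jx^{3/2}\varphi(t)\|_1\le C(1+t)^{3/4}\Big(\kappa+\int_0^t(1+s)^{7/8}N\,ds\Big)\le C\kappa(1+t)^{7/8}.
\]
Since $|\na\zeta|\le C\jx$, \eqref{z} and \eqref{wH} now give
\begin{align*}
|\mathcal I^{(1)}_\zeta-\mathcal I^{(2)}_\zeta|&\le C\int_0^\infty\!\!\!\int\jx\big(|\varphi||u_1|+|\psi_2||w|\big)dxdt\\
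&\le C\int_0^\infty\big(\kappa(1+t)^{7/8}\lambda_*+(1+t)^{5/8}N\big)dt\le C\kappa .
\end{align*}
Here $\lambda_*$ belongs to $u_1$. In the last step we used $\lambda_*\le Ct^{-7/2}$ for $t\ge1$, and the Cauchy--Schwarz inequality with $Y(\infty)\le C\kappa$. \fin

By Lemma \ref{l:pot}, $\kappa+\|\jx^2\varphi(0)\|_1\le C\|H_1(0)-H_2(0)\|_{\Xa}$. Hence $m$ and $K$ are locally Lipschitz functions of $H_0\in\Xa$, and the set $\{m\ne0,\ K\ne0\}$ is open.

The set $\{m\ne0\}$ is dense, since $m$ is a nonzero linear functional. Let $H_0$ satisfy $m\ne0$ and $K=0$. Replace $\psi_0$ by $\psi_0+c\phi_\tau$ with $0<c\le1/\omega(\tau)$. This does not change $m$, and the data remain in a bounded subset of $\Xa$ that is independent of $c$ and $\tau$. By \eqref{phi}, \eqref{K12} and Lemma \ref{l:stab}, the new matrix $\tilde K$ satisfies
\[
|\tilde K_{12}-mc\tau^2|\le Cc\tau^{7/4}.
\]
Fix $\tau$ so large that $|m|\tau^{1/4}>C$. Then $\tilde K\ne0$ for all small $c>0$, and the perturbed data tend to $H_0$ in $\Xa$ as $c\to0$. So the set is dense, and Theorem \ref{t3} is proved. \fin

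\end{document}
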